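\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ma\~n\'e's critical value is not the threshold of connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Above the Ma\~n\'e critical value $c_u$ of a convex Lagrangian, any two points of the universal covering are joined by an orbit with prescribed energy. Contreras asked in 2006 whether $c_u$ is the infimum of the energies with this property. We answer in the negative, on every closed manifold of dimension at least two. In fact, every Tonelli Lagrangian can be perturbed by a smooth, uniformly small potential so that connectedness holds at {\em all} the energies whose level projects onto the manifold and carries no rest point.

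For magnetic flows the failure is typical. Given any closed $2$-form, exact or not, and any $s_0>0$, there is a $C^0$-open and dense set of metrics for which any two points are joined, in each homotopy class and with each speed $s\ge s_0$, by infinitely many orbits.

The orbits are obtained by minimizing the action under suitable constraints. In a Kaluza-Klein lift they fill whole causal homotopy classes, even though the lift may contain closed timelike curves.
\end{abstract}

\tableofcontents

\section{Introduction}

The existence of an orbit with prescribed energy between two given points is the Lagrangian counterpart of the Hopf-Rinow theorem, and it has been studied repeatedly since the work of Ma\~n\'e \cite{Mane,CDI,CIPP2,Con,Ass,ABM}. Let $M$ be a closed connected manifold of dimension $n\ge2$, with universal covering $\tilde M$. Let $L:TM\to\R$ be a Tonelli Lagrangian (smooth, fiberwise superlinear, with positive definite fiberwise Hessian), and let $E=L_v\cdot v-L$ be its energy. Put
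\[
e_0(L)=\max_{x\in M}E(x,0),\qquad
c_u(L)=\inf\Big\{k:\ \int_\gamma (L+k)\,dt\ge0\ \text{ for all contractible loops }\gamma\Big\}.
\]
We call an energy $k$ {\em connecting} if any two distinct points of $\tilde M$ are joined by a lifted orbit with energy $k$, and we write $k_*(L)$ for the infimum of the connecting energies. No $k\le e_0$ is connecting and every $k>c_u$ is, so $e_0\le k_*\le c_u$. Contreras \cite[Sect.~1.3]{Con} posed the following problem which, to our knowledge, has remained open.

\begin{quote}
{\bf Question (Q):} Is $k_*(L)=c_u(L)$?
\end{quote}

We show that the answer is negative, and that $k_*$ can take the lowest conceivable value $e_0$.

The difficulty is that, for $k<c_u$, the action is unbounded from below in every homotopy class of connecting curves. Our approach has a parallel in the method used by Minguzzi and S\'anchez \cite{MS} for the Lorentz force equation. They regard the action as the arrival coordinate of a lightlike curve in a Kaluza-Klein spacetime, and they optimize it over a single {\em causal} homotopy class. Such classes are finer than ordinary homotopy classes. In \cite{MS} the necessary compactness comes from global hyperbolicity, whereas below $c_u$ the corresponding lift has closed timelike curves. So two problems must be solved.
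\begin{itemize}
\item[(A)] Find a closed family of connecting curves on which the arrival coordinate attains a minimum. We use the curves which cross, in order, a chain of small balls or {\em gates}.
\item[(B)] Show that the minimizers lie in the interior of the family, so that they are true orbits and their lifts fill whole causal homotopy classes. We make travel slightly cheaper inside the gates. A curve which only grazes a gate then gains more by entering it than it loses by bending.
\end{itemize}

Our main results are the following.

\begin{theorem}\label{tA}
Let $L$ be a Tonelli Lagrangian on $M$ and let $\eps>0$. There exists $V\in C^\infty(M)$, with $0\le V\le\eps$, such that the connecting energies of $L-V$ are exactly the numbers $k>e_0(L-V)$. Consequently,
\[
k_*(L-V)=e_0(L-V)\le e_0(L)+\eps,\qquad\text{while}\qquad c_u(L-V)\ge c_u(L).
\]
\end{theorem}

Thus every Lagrangian with $e_0<c_u$ is a uniform limit of counterexamples to (Q).

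A potential is not essential. Given a Riemannian metric $g$ and a closed $2$-form $\sigma$ on $M$, the {\em magnetic geodesics} are the solutions of
\begin{equation}\label{mag}
\frac{D\dot x}{dt}=Y\dot x,\qquad g(Yu,w)=\sigma(u,w).
\end{equation}
They have constant speed. If $\sigma=d\theta$, they are the orbits of $L_g=\frac12g(v,v)-\theta(v)$.

\begin{theorem}\label{tB}
Let $\sigma$ be any closed $2$-form on $M$ and let $s_0>0$. There is a $C^0$-open and $C^0$-dense set of smooth Riemannian metrics with the following property. For every $s\ge s_0$, any two points of $\tilde M$, distinct or not, are joined by magnetic geodesics with speed $s$ and arbitrarily large length.
\end{theorem}

\begin{corollary}\label{cC}
Let $\theta$ be a $1$-form on $M$ which is not closed, and let $\eps>0$. Then $k_*(L_g)<\eps\,c_u(L_g)$ for all $g$ in a $C^0$-open and $C^0$-dense set of smooth metrics.
\end{corollary}

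In particular, there are real-analytic counterexamples. Theorem \ref{tB} also covers the fields with infinite critical value, such as the non-exact ones on spheres and tori.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{s2} introduces the Kaluza-Klein lift and the minimization principle in causal homotopy classes.
\item Section \ref{s3} places both theorems in a common framework, reviews the known results and the sources of our ideas, and gives an example in which (Q) has an affirmative answer.
\item Section \ref{s4} solves problem (A) in a Euclidean model.
\item Section \ref{s5} solves problem (B), transfers the result to $M$, and proves the statements above.
\item Section \ref{s6} contains the conclusions. Two elementary facts on curves are collected in an appendix.
\end{itemize}

\section{Causal homotopy classes}\label{s2}

\subsection{The Kaluza-Klein lift}

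A {\em Finsler metric} $F$ will always be positively homogeneous, smooth and positive off the zero section, and strongly convex. It need not be reversible. Let $\sigma$ be a closed $2$-form. An {\em orbit} of $(F,\sigma)$ is a regular curve, up to increasing reparametrization, which is locally an extremal of
\[
A(\gamma)=\int\big(F(\gamma')-\theta(\gamma')\big),\qquad d\theta=\sigma .
\]
The local primitive $\theta$ is irrelevant, since changing it only adds boundary terms. Near any point, $\theta$ can be chosen so small that $F-\theta$ is again a Finsler metric. The orbits are then the geodesics of $F-\theta$.

Assume now that $\sigma=d\theta$ on a manifold $S$. A Lipschitz curve $(\gamma,\tau):[0,1]\to S\times\R$ is called {\em causal} if
\[
\tau'\ge F(\gamma')-\theta(\gamma')\quad\text{almost everywhere},
\]
and {\em lightlike} if equality holds. When $F$ is the norm of a Riemannian metric $g$, these are the usual future-directed notions for the Kaluza-Klein metric $(d\tau+\theta)^2-g$.

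Each curve $\gamma$ from $x$ to $y$ has a unique lightlike lift starting at $(x,0)$, and this lift arrives at $(y,A(\gamma))$. More generally, $\gamma$ lifts to a causal curve from $(x,0)$ to $(y,a)$ if and only if $A(\gamma)\le a$. A {\em causal homotopy} is a family of causal curves with fixed endpoints, continuous in the uniform topology.

A loop with negative action lifts to a closed timelike curve. By iterating it, one sees that $A$ is then unbounded from below between any two points.

\subsection{Minimization in a class}

The following principle, reminiscent of \cite[Sect.~4]{MS}, needs no causality assumption. The set of Lipschitz curves $[0,1]\to S$ from $x$ to $y$ carries the uniform topology.

\begin{lemma}\label{lclass}
Let $x\ne y$, and let $\C$ be a closed set of curves from $x$ to $y$ on which $A$ attains its minimum $a$. Assume that every minimizer is an interior point of $\C$. Then:
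\begin{itemize}
\item[(1)] The lightlike lifts of the minimizers form a union of causal homotopy classes of curves from $(x,0)$ to $(y,a)$.
\item[(2)] Every minimizer is an orbit of $(F,\sigma)$, once it is parametrized by arclength.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Consider a causal homotopy which starts at the lift of a minimizer. The parameters for which the projected curve lies in $\C$ form a closed set. Such a projection has action at most $a$, so it is a minimizer and hence an interior point of $\C$. The set of parameters is therefore open too, and it is the whole interval. Finally, a causal curve from $(x,0)$ to $(y,a)$ whose projection has action $a$ must be lightlike.

(2) Near a point of a minimizer $\gamma$, choose a primitive $\theta'$ such that $F-\theta'$ is a Finsler metric. If a short subarc of $\gamma$ is replaced by the minimizing geodesic of $F-\theta'$ with the same endpoints, the new curve is uniformly close to $\gamma$, so it lies in $\C$. Hence short subarcs of $\gamma$ minimize the length of $F-\theta'$, and $\gamma$ is a geodesic of this metric.
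\end{proof}

\section{Connectedness at fixed energy}\label{s3}

From now on, $g_0$ is a fixed Riemannian metric on $M$, with norm $|\cdot|$ and distance $d$.

\subsection{A common framework}

The solutions of (\ref{mag}) with speed $s$ are the orbits of $(|\cdot|_g,\sigma/s)$, suitably parametrized.

For a Tonelli Lagrangian $L$ with Hamiltonian $H$, put $p_0(x)=L_v(x,0)$ and $U(x)=E(x,0)$. The function $H(x,\cdot)$ attains its minimum $U(x)$ at $p_0(x)$. For $k>U(x)$, define
\[
F_k(x,v)=\max\{(p-p_0(x))(v):\ H(x,p)\le k\}.
\]
If $k>e_0$, this is a Finsler metric on $M$, and it depends smoothly on $k$. By the Maupertuis principle, the orbits of $L$ with energy $k$ are the reparametrized extremals of $\int(F_k+p_0)$, that is, the orbits of $(F_k,-dp_0)$; see for instance \cite{CIPP1}. Replacing $L$ by $L-V$ leaves $p_0$ unchanged, and replaces $F_k(x,\cdot)$ by $F_{k-V(x)}(x,\cdot)$.

\begin{lemma}\label{lF}
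For each $K$ there are $c_1,c_2>0$ such that, whenever $U(x)<k'\le k\le K$,
\[
F_{k'}(x,v)\ge c_1\sqrt{k'-U(x)}\,|v|,\qquad F_k(x,v)-F_{k'}(x,v)\ge c_2(k-k')|v| .
\]
\end{lemma}

\begin{proof}
On the compact, fiberwise convex set $\{H\le K\}$ we have $H\le U+|p-p_0|^2/c_1^2$ and $|H_p|\le1/c_2$ for suitable constants. So, in each fiber, $\{H\le k'\}$ contains the ball of radius $c_1\sqrt{k'-U}$ around $p_0$, and $\{H\le k\}$ contains the $c_2(k-k')$-neighborhood of $\{H\le k'\}$. Now take support functions.
\end{proof}

\subsection{Known results on (Q), and an example}

No energy $k\le e_0$ is connecting. Indeed, let $x$ be a maximum point of $U$. If $k<e_0$, no vector at $x$ has energy $k$. If $k=e_0$, the only one is the zero vector, which is a rest point of the flow.

Connectedness above the critical values goes back to Ma\~n\'e \cite{Mane,CDI}. For $k>c_u$ it follows from the coercivity of the free time action and the Palais-Smale condition \cite{CIPP2,Con}. Below $c_u$, Contreras \cite{Con} obtained loops at a given point for almost every admissible energy, and Asselle \cite{Ass} studied the conormal problem and gave examples of non-existence. Albers, Benedetti and Maier \cite{ABM} proved that, on the round odd-dimensional spheres with the standard contact form as potential, the connecting energies are exactly the supercritical ones. The same threshold appears in the following simple case, because of a conservation law.

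\begin{example}\label{ex}
On the flat torus $\R^n/\mathbb{Z}^n$, take $\theta=b(x_1)\,dx_2$ and put $D=\max b-\min b>0$. Along a magnetic geodesic with speed $s$, the quantity $\dot x_2-b(x_1)$ is constant and $|\dot x_2|\le s$. So an orbit which joins a minimum point of $b$ to a maximum point has $s\ge D/2$, whence $k_*\ge D^2/8$. On the other hand, subtracting a constant multiple of $dx_2$ from $\theta$ gives a form of norm at most $D/2$, whence $c_u\le D^2/8$. Therefore $k_*=c_u$. In particular, Corollary \ref{cC} cannot hold for all metrics.
\end{example}

Our construction combines several known ideas. The Kaluza-Klein form of the action is taken from \cite{CM,MS}; for its relation with Randers metrics see \cite{CJM}. Making thin regions cheap in order to guide minimizers goes back to Hedlund \cite{Hed}. Minimizing under constraints, and then showing that they are inactive, is Mather's method for connecting orbits \cite{Mat}. The shadowing of broken trajectories by means of small scatterers is in the spirit of the anti-integrable limit \cite{AA,BM}. None of these results is used as a black box below.

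\section{Minimization over a chain of gates}\label{s4}

In this section and in Subsection \ref{ss51}, $|\cdot|$ is the Euclidean norm of $\R^n$, and $B(u,t)$ and $\bar B(u,t)$ are open and closed Euclidean balls.

\subsection{The Euclidean model}\label{ss41}

Let $\N$ be a family of Minkowski norms (Finsler metrics on $\R^n$ independent of the point) which is compact in $C^2(S^{n-1})$, and let $\eta>0$. Choose $c\in(0,1]$ and $C\ge1$ such that, for all $N\in\N$ and $v\ne0$,
\[
c|v|\le N(v)\le |v|/c,\qquad \|d^2N(v)\|\le C/|v| .
\]
Since $dN$ is $0$-homogeneous, $|dN(u)-dN(w)|\le C\,\angle(u,w)$. We fix the remaining constants in the following order. First,
\[
\alpha=\min\{1,\eta/(64C)\},\qquad r=\alpha/20,\qquad R=3/c^2+6 .
\]
Let $J$ be an upper bound for the cardinality of an $r$-separated subset of a ball of radius $2R+1$.

Next, choose $\omega\in(0,c]$ such that, for $N\in\N$, $r/4\le|w|\le r$ and $1/2\le|b|\le3$,
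\begin{equation}\label{conv}
N(w)+N(b-w)\le N(b)+\omega\quad\Longrightarrow\quad\angle(w,b)\le\alpha .
\end{equation}
This is possible by compactness, because equality in the triangle inequality for a Minkowski norm forces the two vectors to be positively proportional \cite[Sect.~1.2]{BCS}.

Finally, choose $\rho>0$ and then $\zeta>0$ such that
\begin{gather}
\rho\le\frac r4,\qquad\frac{4C\rho}{r}\le\frac\eta{16},\qquad\frac{2J\rho}{c}\le\frac\omega6,\label{rho}\\
\zeta\le\frac c2,\qquad\frac{3r\zeta}{c^2}\le\frac{\eta\rho}{16},\qquad\frac{4R\zeta}{c^2}\le\frac\omega6 .\label{zeta}
\end{gather}
All these constants depend only on $\N$ and $\eta$.

The model consists of the following data.
\begin{itemize}
\item A segment $I=[0,\ell]e_1$, with $\ell\ge2$, and its open $4R$-neighborhood $Z\subset\R^n$.
\item An $r$-separated set $Q\subset Z$, such that every point of $I$ is at distance at most $4r$ from $Q$.
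\item A Finsler metric $F$ and a $1$-form $\theta$ on $Z$.
\end{itemize}
We assume that for each $o\in I$ there are $N_o\in\N$ and a primitive $\theta_o$ of $d\theta$ on $B(o,2R)$ such that $f_o=F-\theta_o$ satisfies, on that ball:
\begin{itemize}
\item[(M1)] $0<f_o(u,v)\le N_o(v)+\zeta|v|$ for all $u$ and all $v\ne0$;
\item[(M2)] $f_o(u,v)\ge N_o(v)-\zeta|v|$ if $\operatorname{dist}(u,Q)\ge\rho$;
\item[(M3)] $f_o(u,v)\le N_o(v)-\eta|v|$ if $\operatorname{dist}(u,Q)<\rho/8$.
\end{itemize}
No smallness is assumed for the global primitive $\theta$. The first lemma says that, at unit scale, the balls $B(p,\rho)$, $p\in Q$, are almost invisible.

\begin{lemma}\label{lcomp}
Let $u,u'\in B(o,2R)$. Every Lipschitz curve $\gamma$ from $u$ to $u'$ in $B(o,2R)$ satisfies
\[
\int_\gamma f_o\ge N_o(u'-u)-\omega/3 ,
\]
and the straight segment satisfies $\int f_o\le N_o(u'-u)+\omega/3$.
\end{lemma}

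\begin{proof}
The upper bound follows from (M1) and $4R\zeta\le\omega/6$.

For the lower bound, note that the balls $\bar B(p,\rho)$, $p\in Q$, are disjoint, and that at most $J$ of them meet $B(o,2R)$. Take the first one met by $\gamma$, and delete the part of $\gamma$ between its first and last visits to that ball. Repeat this on the rest of the curve. At most $J$ parts are deleted, and each of them has endpoints at distance at most $2\rho$. On the remaining arcs, (M2) gives $f_o\ge(1-\zeta/c)N_o$, and on the deleted ones $f_o\ge0$. By the triangle inequality,
\[
\int_\gamma f_o\ge\Big(1-\frac\zeta c\Big)\Big(N_o(u'-u)-\frac{2J\rho}c\Big)\ge N_o(u'-u)-\frac{4R\zeta}{c^2}-\frac{2J\rho}c .
\]
Now use (\ref{rho}) and (\ref{zeta}).
\end{proof}

\subsection{The minimization result}

Put $m=\lfloor\ell\rfloor$, $h=\ell/m\in[1,2]$ and $o_i=ihe_1$ for $0\le i\le m$. For $0<i<m$, choose $p_i\in Q$ with $|p_i-o_i|\le4r$. Define
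\[
G_0=\{o_0\},\qquad G_m=\{o_m\},\qquad G_i=\bar B(p_i,\rho)\ \ (0<i<m),\qquad D_i=\bar B(o_i,R).
\]
The sets $G_i$ are the gates. Let $\C$ be the set of Lipschitz curves $\gamma:[0,1]\to Z$ for which there are times $0=t_0\le t_1\le\dots\le t_m=1$ with
\begin{equation}\label{adm}
\gamma(t_i)\in G_i\quad(0\le i\le m),\qquad\gamma([t_{i-1},t_i])\subset D_i\quad(1\le i\le m).
\end{equation}
If $z\in G_{i-1}$ and $z'\in G_i$, then $|z'-z-he_1|\le8r+2\rho\le10r\le1/2$. Hence
\begin{equation}\label{dir}
1/2\le|z'-z|\le3,\qquad\angle(z'-z,e_1)\le20r=\alpha,\qquad|z-o_i|\le3 .
\end{equation}

\begin{proposition}\label{pmin}
The set $\C$ is closed, and $A=\int(F-\theta)$ attains its minimum on $\C$.
\end{proposition}

\begin{proof}
Closedness follows by passing to a subsequence along which the times $t_i$ converge.

On the compact convex set $D_i$, the integrand $f_{o_i}$ is a Finsler metric, by (M1). So any two points of $D_i$ are joined by a curve which minimizes $\int f_{o_i}$ among the curves in $D_i$, and the minimum value is continuous in the endpoints. On $D_i$ the functionals $A$ and $\int f_{o_i}$ differ by a continuous function of the endpoints. Thus the least action $a_i(z,z')$ of a curve from $z$ to $z'$ in $D_i$ is attained and continuous. It remains to minimize $\sum_ia_i(z_{i-1},z_i)$ on the compact set $G_0\times\dots\times G_m$, and to concatenate the corresponding curves.
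\end{proof}

\section{Existence of connecting orbits}\label{s5}

\subsection{The constraints are inactive}\label{ss51}

\begin{proposition}\label{pint}
Every minimizer of $A$ on $\C$ is an interior point of $\C$. Consequently, $Z$ contains an orbit of $(F,d\theta)$ from $0$ to $\ell e_1$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a minimizer, let $t_i$ be as in (\ref{adm}), and put $z_i=\gamma(t_i)$.

{\em Step 1: the $i$-th piece lies in the interior of $D_i$.} The piece $\gamma|_{[t_{i-1},t_i]}$ minimizes $\int f_{o_i}$ among the curves in $D_i$ with the same endpoints. Let $q$ be any of its points. Apply Lemma \ref{lcomp} to the two subarcs determined by $q$, and to the straight segment from $z_{i-1}$ to $z_i$. This gives
\begin{equation}\label{almost}
N_{o_i}(q-z_{i-1})+N_{o_i}(z_i-q)\le N_{o_i}(z_i-z_{i-1})+\omega .
\end{equation}
By (\ref{dir}) and $\omega\le c$, we get $|q-z_{i-1}|\le3/c^2+1$. Hence $|q-o_i|\le3/c^2+4<R$.

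{\em Step 2: near a gate, $\gamma$ is almost straight.} Fix $0<i<m$. The ball $\bar B(p_i,r/2)$ lies in the interior of $D_i\cap D_{i+1}$, and it does not contain $z_{i-1}$ or $z_{i+1}$. Let $t_-$ be the last time before $t_i$, and $t_+$ the first time after $t_i$, at which $|\gamma-p_i|=r/2$. Put
\[
q_\pm=\gamma(t_\pm),\qquad w_-=z_i-q_-,\qquad w_+=q_+-z_i .
\]
Then $r/4\le|w_\pm|\le r$. By (\ref{almost}) for the pieces $i$ and $i+1$, together with (\ref{conv}),
\[
\angle(w_-,z_i-z_{i-1})\le\alpha,\qquad\angle(w_+,z_{i+1}-z_i)\le\alpha .
\]
By (\ref{dir}), it follows that $\angle(w_-,w_+)\le4\alpha$.

{\em Step 3: the arc $\gamma|_{[t_-,t_+]}$ meets the open ball $B(p_i,\rho)$.} Suppose that it does not. Write $f=f_{o_i}$, $N=N_{o_i}$ and $z=z_i-p_i$, so that $|z|\le\rho$. The arc lies in $\bar B(p_i,r/2)$, which is disjoint from the balls $B(p,\rho)$ with $p\in Q\setminus\{p_i\}$. So (M2) holds along it, and
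\begin{equation}\label{low}
\int_{t_-}^{t_+}f(\gamma,\gamma')\ge\Big(1-\frac\zeta c\Big)\big(N(w_-)+N(w_+)\big)\ge N(w_-)+N(w_+)-\frac{2r\zeta}{c^2}.
\end{equation}
Replace the arc by the broken segment $\beta$ from $q_-$ to $p_i$ to $q_+$. The resulting curve lies in $\C$. The broken segment has length $r$, and a part of it of length $\rho/4$ lies in $B(p_i,\rho/8)$. By (M1) and (M3),
\[
\int_\beta f\le N(w_--z)+N(w_++z)+r\zeta-\frac{\eta\rho}4 .
\]
The vectors $w_--tz$ and $w_++tz$, for $0\le t\le1$, have norm at least $r/4$. So Taylor's formula and Step 2 give
\begin{align*}
N(w_--z)+N(w_++z)&\le N(w_-)+N(w_+)+\big(dN(w_+)-dN(w_-)\big)z+\frac{4C\rho^2}r\\
&\le N(w_-)+N(w_+)+4C\alpha\rho+\frac{4C\rho^2}r .
\end{align*}
Comparing with (\ref{low}), the replacement changes the action by at most
\[
4C\alpha\rho+\frac{4C\rho^2}r+\frac{3r\zeta}{c^2}-\frac{\eta\rho}4\le\Big(\frac3{16}-\frac14\Big)\eta\rho<0 .
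\]
This contradicts the minimality of $\gamma$.

{\em Step 4: conclusion.} The balls $\bar B(p_i,r/2)$ are pairwise disjoint, and so are the corresponding intervals $[t_-,t_+]$. By Step 3, we can move each $t_i$ within its interval so that $\gamma(t_i)$ is an interior point of $G_i$. By Steps 1 and 2, each new piece still lies in the interior of $D_i$. Every curve with the same endpoints which is uniformly close to $\gamma$ therefore satisfies (\ref{adm}) with these times. The last assertion follows from Proposition \ref{pmin} and Lemma \ref{lclass}.
\end{proof}

\begin{remark}
By Lemma \ref{lclass}(1), the lightlike lifts of these orbits fill whole causal homotopy classes. If the lift $Z\times\R$ has closed timelike curves, a minimizer can be deformed to curves of arbitrarily negative action, but every such deformation must first increase the action.
\end{remark}

\subsection{From the model to the manifold}

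A {\em compact family} is a family $(F_\lambda,\sigma_\lambda)$ on $M$, indexed by a compact space, in which $F_\lambda$ depends continuously on $\lambda$ in the $C^2$ topology of the unit sphere bundle, and the closed forms $\sigma_\lambda$ are uniformly bounded. In the next statement, lengths and curvatures refer to $g_0$.

\begin{theorem}\label{tshadow}
Fix a compact family $(F_\lambda,\sigma_\lambda)$ and numbers $\eta_0>0$, $\kappa\ge1$. There are $r,\rho,\zeta_0,\delta_0>0$, with $\rho\le r/4$, for which the following holds.

Let $0<\delta\le\delta_0$, let $P\subset M$ be a maximal $2r\delta$-separated set, and put $\varrho=\rho\delta/2$. Let $F'$ be a Finsler metric on $M$ which satisfies, for some $\lambda$:
\begin{itemize}
\item[(P1)] $F'\le F_\lambda+\zeta_0|v|$ everywhere, and $F'\ge F_\lambda-\zeta_0|v|$ where $d(x,P)\ge\varrho$;
\item[(P2)] $F'\le F_\lambda-\eta_0|v|$ where $d(x,P)\le\varrho/2$;
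\item[(P3)] $F'\ge\eta_0\,\dfrac{d(x,P)}{\varrho}\,|v|$ where $d(x,P)<\varrho$.
\end{itemize}
Then every smooth regular curve $\mu$ of length $a\ge1$ and geodesic curvature at most $\kappa$ is homotopic, with fixed endpoints, to an orbit of $(F',\sigma_\lambda)$ of length at least $a/2$.
\end{theorem}

Condition (P3) allows $F'$ to be arbitrarily small at the points of $P$. This is what will let us reach all the energies $k>e_0$.

\begin{proof}
Let $\N$ consist of the norms $F_\lambda(x,\cdot)$, read in all the $g_0$-orthonormal frames. This family is compact. Take the constants of Subsection \ref{ss41} for $\N$ and $\eta=\eta_0/4$, and put $\zeta_0=\zeta/3$. Below, $C_1,C_2,\dots$ are independent of $\delta$, $\lambda$, $P$, $F'$ and $\mu$, and $\delta_0$ is reduced finitely many times.

{\em The data.} Put $\ell=a/\delta$, and let $\Psi$ be the rescaled Fermi chart along $\mu$ given by Lemma \ref{lfermi}. On $Z$, define
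\[
F=\delta^{-1}\Psi^*F',\qquad\hat\sigma=\delta^{-1}\Psi^*\sigma_\lambda,\qquad Q=Z\cap\Psi^{-1}(P).
\]
As $Z$ is convex, $\hat\sigma=d\theta$ for some $\theta$. Moreover, $|\hat\sigma|\le C_1\delta$.

The set $P$ is $2r\delta$-separated and, being maximal, $2r\delta$-dense. By Lemma \ref{lfermi}, $Q$ is $r$-separated and every point of $I$ is within $4r$ of $Q$. The same lemma shows that, for $o\in I$ and $u\in B(o,2R)$,
\begin{equation}\label{pins}
d(\Psi u,P)<\varrho\ \Rightarrow\ \operatorname{dist}(u,Q)<\rho,\qquad\operatorname{dist}(u,Q)<\rho/8\ \Rightarrow\ d(\Psi u,P)\le\varrho/2 .
\end{equation}

{\em The local primitives.} Fix $o\in I$. The radial primitive $\theta^o$ of $\hat\sigma$ centered at $o$ satisfies $|\theta^o|\le C_2\delta$ on $B(o,4R)$. For $p\in Q\cap B(o,3R)$, the radial primitive $\theta^p$ centered at $p$ satisfies $|\theta^p_u|\le C_2\delta|u-p|$ on $B(p,r/2)$. On this ball, write $\theta^o-\theta^p=d\varphi_p$ with $\varphi_p(p)=0$.

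Let $\psi_p$ be translates of a fixed cutoff function, equal to $1$ on $B(p,r/4)$ and supported in $B(p,r/2)$. These supports are disjoint. Then $\theta_o=\theta^o-\sum_pd(\psi_p\varphi_p)$ is a primitive of $\hat\sigma$, and
\begin{equation}\label{prim}
|\theta_o|\le C_3\delta\ \text{ on }B(o,2R),\qquad|\theta_o|\le C_2\delta|u-p|\ \text{ on }B(p,r/4).
\end{equation}

{\em The hypotheses of the model.} Let $N_o\in\N$ be the value of $\delta^{-1}\Psi^*F_\lambda$ at $o$. By Lemma \ref{lfermi} and uniform continuity, $\delta^{-1}\Psi^*F_\lambda-N_o$ tends to zero on the unit vectors over $B(o,2R)$ as $\delta\to0$, uniformly in all the choices. The same is true of $\theta_o$, by (\ref{prim}). Also, $|v|/2\le\delta^{-1}|d\Psi(v)|\le2|v|$. So, for small $\delta$, conditions (P1), (P2) and (\ref{pins}) imply (M2), (M3) and the upper bound in (M1).

It remains to check that $f_o=F-\theta_o$ is positive. If $d(\Psi u,P)\ge\varrho$, then (P1) gives $f_o\ge N_o-\zeta|v|>0$. Otherwise, there is $p\in Q$ with $|u-p|<\rho$, and $d(\Psi u,P)=d(\Psi u,\Psi p)\ge\delta|u-p|/2$. By (P3) and (\ref{prim}),
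\[
f_o(u,v)\ge\Big(\frac{\eta_0}{2\rho}-C_2\delta\Big)|u-p|\,|v| .
\]
This is positive for $u\ne p$, if $\delta$ is small. At $u=p$ we have $\theta_o=0$, so $f_o=F>0$.

{\em The orbit.} Proposition \ref{pint} gives an orbit of $(F,\hat\sigma)$ in $Z$ from $0$ to $\ell e_1$. Its image under the local diffeomorphism $\Psi$ is an orbit of $(F',\sigma_\lambda)$. This orbit is homotopic to $\mu$ because $Z$ is convex, and its length is at least $\delta\ell/2=a/2$.
\end{proof}

\subsection{Proof of the main results}

Let $\kappa$ be the constant of Lemma \ref{lcurves}. For $P$ and $\varrho$ as in Theorem \ref{tshadow}, the balls of radius $\varrho$ around the points of $P$ are disjoint. We take $\delta$ so small that $\varrho$ is less than the injectivity radius of $g_0$.

\begin{proof}[Proof of Theorem \ref{tB}]
Let $g_0$ be an arbitrary metric and let $0<\eps<1/2$. Apply Theorem \ref{tshadow} to the family $(|\cdot|,\lambda\sigma)$, $0\le\lambda\le1/s_0$, with $\eta_0=\eps/4$. Choose a smooth function $\chi:M\to[0,1]$ which equals $1$ where $d(x,P)\le\varrho/2$ and vanishes where $d(x,P)\ge\varrho$. Consider the smooth metrics $g$ such that
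\[
\big|\,|v|_g-(1-\eps\chi)|v|\,\big|<\min\{\zeta_0,\eps/4\}\,|v|\qquad\text{for all }v\ne0 .
\]
They form a $C^0$-open set, which contains $(1-\eps\chi)^2g_0$.

For any such $g$, the norm $F'=|\cdot|_g$ satisfies (P1) and (P2). It also satisfies (P3), since $F'\ge\frac38|v|$. Given $s\ge s_0$ and $x,y\in\tilde M$, apply Theorem \ref{tshadow}, with $\lambda=1/s$, to the projections of the curves of Lemma \ref{lcurves}. We obtain magnetic geodesics with speed $s$ and arbitrarily large length, whose lifts join $x$ to $y$.

The union of these open sets, over all $g_0$ and $\eps$, is open and dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cC}]
Minimizing $\int(L_g+k)\,dt$ over the parametrizations of a loop gives $\sqrt{2k}\,\operatorname{length}_g(\gamma)-\int_\gamma\theta$. Hence $c_u(L_g)=s(g)^2/2$, where
\[
s(g)=\sup\Big\{\frac{\int_\gamma\theta}{\operatorname{length}_g(\gamma)}:\ \gamma\text{ a nonconstant contractible loop}\Big\}.
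\]
This number is positive by Stokes' theorem, because $d\theta\ne0$.

Fix $g_0$, and choose $s_0<\sqrt\eps\,s(g_0)/2$. On the open set of metrics with $g<4g_0$ we have $s(g)\ge s(g_0)/2$. By Theorem \ref{tB}, an open and dense subset of it satisfies $k_*(L_g)\le s_0^2/2<\eps\,c_u(L_g)$. Finally, let $g_0$ vary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Write $e_0=e_0(L)$ and $\eps_1=\eps/2$, and choose $K>\max_xH(x,0)+\eps$. Then $K>e_0+\eps$. Apply Theorem \ref{tshadow} to the family $(F_k,-dp_0)$, $e_0+\eps_1\le k\le K$, with
\[
\eta_0=\min\{c_1\sqrt{\eps_1},\ c_2\eps_1/4\},
\]
where $c_1,c_2$ are given by Lemma \ref{lF}. Choose $P$ containing a maximum point of $U$. Take $\delta$ so small that $|U(x)-U(p)|\le\eps_1/2$ whenever $d(x,p)\le\varrho$.

Let $\chi_0:[0,\infty)\to[0,1]$ be smooth and supported in $[0,1)$, with $\chi_0(t)=1-t$ on $[0,1/4]$ and $\chi_0(t)\le1-t$ on $[0,1]$. On the ball of radius $\varrho$ around $p\in P$, put
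\[
\chi(x)=\chi_0\big(d(x,p)^2/\varrho^2\big),\qquad V(x)=\chi(x)\big(\eps_1+U(p)-U(x)\big).
\]
Extend $\chi$ and $V$ by zero. Then $V$ is smooth and $\chi\eps_1/2\le V\le\eps$. On each ball,
\[
U+V=(1-\chi)U+\chi\,(U(p)+\eps_1)\le e_0+\chi\eps_1 .
\]
Since $P$ contains a maximum point of $U$, it follows that $e_0(L-V)=e_0+\eps_1$.

Let $e_0+\eps_1<k\le K$. Then $F'(x,\cdot)=F_{k-V(x)}(x,\cdot)$ is a Finsler metric on $M$. We check the three conditions with respect to $F_k$.
\begin{itemize}
\item We have $F'\le F_k$, with equality where $d(x,P)\ge\varrho$. This gives (P1).
\item Where $d(x,P)\le\varrho/2$, we have $V\ge\eps_1/4$. So (P2) follows from the second inequality of Lemma \ref{lF}.
\item Where $d(x,P)<\varrho$, we have $k-V-U\ge(1-\chi)\eps_1\ge\eps_1d(x,P)^2/\varrho^2$. So (P3) follows from the first inequality of Lemma \ref{lF}.
\end{itemize}
By Theorem \ref{tshadow} and Lemma \ref{lcurves}, $k$ is a connecting energy of $L-V$.

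If $k>K$, then $H(x,0)+V(x)<k$ for all $x$. So $F'+p_0$ is a Finsler metric on $M$, and $k$ is connecting by the Hopf-Rinow theorem on $\tilde M$ \cite[Sect.~6.6]{BCS}. The energies $k\le e_0(L-V)$ are not connecting, as we saw in Section \ref{s3}. Finally, $V\ge0$ implies $c_u(L-V)\ge c_u(L)$.
\end{proof}

\section{Conclusions}\label{s6}

The critical value $c_u$ is the threshold for the existence of {\em global} minimizers of the action on the universal covering, but not for the existence of connecting orbits. Both bounds in $e_0\le k_*\le c_u$ are attained by Lagrangians with $e_0<c_u$: the upper one in Example \ref{ex}, and the lower one in Theorem \ref{tA}. In the latter case, every energy which is not excluded for trivial reasons is connecting.

In the Kaluza-Klein picture, $c_u$ marks the appearance of closed timelike curves. This destroys the global Fermat principle, but the principle survives in individual causal homotopy classes. Those classes can be created by a perturbation which is uniformly small and concentrated near a finite set.

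Two limitations should be noted. First, the density statements are proved only in the $C^0$ topology, because our perturbations have large derivatives. The openness in Theorem \ref{tB} holds, of course, in every finer topology. Second, the set of metrics in Theorem \ref{tB} depends on $s_0$, and we make no claim about a fixed smooth metric as $s\to0$. On surfaces, slow magnetic geodesics can be confined by invariant tori \cite{AB}.

\appendix
\section{Appendix: curves of bounded curvature}

\begin{lemma}\label{lfermi}
Given $\kappa\ge1$ and $R$, there are $\delta_1,C_0>0$ with the following property. Let $\mu:[0,a]\to M$ be a smooth unit speed curve with curvature at most $\kappa$, and let $0<\delta\le\delta_1$. There is a local diffeomorphism $\Psi$ from the $8R$-neighborhood of $I=[0,a/\delta]e_1$ to $M$, with $\Psi(te_1)=\mu(\delta t)$, such that for each $o\in I$:
\begin{itemize}
\item[(1)] In suitable normal coordinates at $\Psi(o)$, the map $\delta^{-1}d\Psi$ equals the identity at $o$, and differs from it by at most $C_0\delta$ on $B(o,8R)$.
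\item[(2)] $\frac\delta2|u-u'|\le d(\Psi u,\Psi u')\le2\delta|u-u'|$ for all $u,u'\in B(o,8R)$.
\item[(3)] If $B(u,t)\subset B(o,8R)$, then $\Psi(B(u,t))$ contains the open ball of radius $t\delta/2$ around $\Psi(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
Prolong $\mu$ smoothly to $[-1,a+1]$, with curvature at most $2\kappa$. Complete $E_1=\mu'$ to an orthonormal frame $E_1,\dots,E_n$ which is parallel for the normal connection. Each $E_j$ has covariant derivative of norm at most $2\kappa$. Put
\[
\Phi(t,y_2,\dots,y_n)=\exp_{\mu(t)}\Big(\sum_{j\ge2}y_jE_j(t)\Big),\qquad\Psi(u)=\Phi(\delta u).
\]
Use the normal coordinates at $\mu(t_0)$ defined by the frame. As $M$ is compact, $d\Phi$ differs from the identity by $O(|t-t_0|+|y|)$, with a constant depending only on $g_0$ and $\kappa$. This proves (1). On the image of $B(o,8R)$, the metric $g_0$ is Euclidean up to $O(\delta^2)$. So (2) and (3) follow from (1) and the inverse function theorem, for small $\delta_1$.
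\end{proof}

\begin{lemma}\label{lcurves}
There is $\kappa\ge1$ such that any two points $x,y\in\tilde M$ are joined by smooth regular curves with curvature at most $\kappa$ and arbitrarily large length.
\end{lemma}

\begin{proof}
Fix $r_0>0$ smaller than a quarter of the injectivity radius. In normal coordinates at any point, the Euclidean circles of radius $r_0$ through the origin have geodesic curvature bounded by a uniform constant $\kappa_0$. Such circles exist in every direction, because $n\ge2$.

If $x=y$, run around one of these circles as many times as desired. If $x\ne y$, choose the circle tangent at $x$ to a minimizing geodesic from $x$ to $y$, run around it, and then follow the geodesic. The resulting curve is $C^{1,1}$, and it is smooth except at the junction. Mollifying near the junction gives a smooth curve with the same endpoints and curvature at most $\kappa=\kappa_0+1$.
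\end{proof}

\end{document}
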